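# Perverse truncations of Ngô fibrations: a short proof by circle actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Yu proved that equivariant pullback between Ngô fibrations preserves perverse truncations. We give a short proof in classical sheaf theory. Verdier duality reduces the theorem to the vanishing of one integral over the graph of the morphism. We obtain this vanishing from a degree count, using locally defined circle actions that preserve the graph. The proof needs no ∞-categories, formality theorem or obstruction theory, and it does not use Ngô's freeness theorem.

## 1. Introduction

### The theorem

Varieties are complex and carry the classical topology. Coefficients are rational.

A *fibration of type $(d,g)$* is a projective morphism $h:X\to B$ such that $B$ is smooth of dimension $d$, the variety $X$ is rationally smooth of pure dimension $d+g$, and all fibres have dimension at most $g$. Rationally smooth means $\mathbb Q_X[\dim X]\cong \mathrm{IC}_X$. Put
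$$K_X=Rh_*\mathbb Q_X,\qquad P_kK_X={}^p\tau_{\le d+k}K_X .$$

A *group over $B$* is a smooth separated commutative group algebraic space of finite type over $B$, with connected fibres. We write $\operatorname{Ab}(G)$ for the maximal abelian variety quotient of a connected algebraic group $G$.

Let $h_X:X\to B_X$ and $h_Y:Y\to B_Y$ be fibrations of types $(d_X,g_X)$ and $(d_Y,g_Y)$. Let $F:X\to Y$ and $a:B_X\to B_Y$ be morphisms with $h_YF=ah_X$. Pullback by $F$ gives $\beta:a^*K_Y\to K_X$.

Suppose that groups $G_X$ over $B_X$ and $G_Y$ over $B_Y$ act on $X$ and $Y$. Suppose that $Q$ is a group over $B_X$ with homomorphisms $u:Q\to G_X$ and $v:Q\to a^*G_Y$ such that
$$F(u(q)\,x)=v(q)\,F(x).\tag{1}$$
Define the constructible function
$$r(b)=\dim\operatorname{im}\bigl(\operatorname{Ab}(Q_b)\to\operatorname{Ab}(G_{X,b})\bigr).$$

**Theorem.** *Assume that $G_X$ acts with affine stabilizers and that, for some integer $\kappa\ge0$,*
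$$\dim\{b\in B_X: r(b)\le c\}\le c+d_X-g_X+\kappa\qquad\text{for all }c\ge0.\tag{2}$$
*Then for every $k\in\mathbb Z$ the composite $a^*P_kK_Y\to a^*K_Y\xrightarrow{\beta}K_X$ factors through $P_{k+\kappa}K_X$. In particular, $F^*P_kH^*(Y)\subseteq P_{k+\kappa}H^*(X)$ for the induced perverse filtrations.*

By the decomposition theorem, $P_{k+\kappa}K_X\to K_X$ is a split monomorphism. The factorizations are therefore unique and compatible as $k$ varies.

### Previous results

The case $g_X=d_X$, $g_Y=d_Y$, $\kappa=0$ contains the main theorem of Wang, Wang and Yu [WWY, Theorems 1.1 and 3.5]. Allowing $\kappa>0$ gives their Corollary 3.17. They also assume that the Tate module of $G_X$ is polarizable.

Applied to the diagonal, the theorem shows that perverse truncation is multiplicative. Multiplicativity in cohomology was known for coprime $\mathrm{GL}_n$ Hitchin systems [MS, HMMS] and for $\mathrm{SL}_n$ [SL]. Maulik, Shen and Yin [MSY] proved it at the level of sheaves for dualizable abelian fibrations with Fourier vanishing. The recent preprint [MD], of which I have seen only excerpts, studies the finer question of multiplicative splittings. As far as I know, [WWY] contains the only previous proof of the compatibility theorem.

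### What is new

The contribution of this paper is the proof. The extension to $g\ne d$ is a by-product. No result of [WWY] is used, and their steps are replaced as follows.

| In [WWY] | Here |
|---|---|
| Modules over the homology algebra of $Q$ in a pro-étale ∞-category, and formality of that algebra (3.6–3.8) | Anticommuting operators on singular cochains, and an explicit truncation functor |
| Costalk bounds, and costalk freeness deduced from Ngô's freeness theorem (3.10, 3.11) | A stalk bound and the identity $\iota_i\theta_j+\theta_j\iota_i=\delta_{ij}$ |
| Vanishing of Ext groups of graded modules over a sheaf of exterior algebras (3.13, 3.14) | A degree count on the stalks of one complex |
| Rees modules and an induction on obstruction classes (3.15) | One application of Verdier duality |
| Descent from $\mathbb Q_\ell$ to $\mathbb Q$ (3.16) | Not needed |

Several ideas are borrowed. The numerical mechanism comes from [WWY], following Ngô [N, §7]: it combines a Lefschetz bound on stalks with a free exterior algebra action and a Koszul complex. The complex in §3 is a sheaf version of the singular Cartan model for torus actions [GKM, F]. Locally defined commuting circle actions are familiar from the F-structures of Cheeger and Gromov [CG]. Results related to Lemma 3 appear in [AF] and [dCKS].

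The only deep input, also used in [WWY], is the decomposition theorem with relative hard Lefschetz [BBD, §6.2; dCM, §1.6]. For a fibration $Z\to B$ of type $(d,g)$ it says that
$$K_Z\cong\bigoplus_k \mathcal P_k[-d-k],\qquad \mathcal P_k\text{ is perverse},\qquad \mathcal P_k\cong\mathcal P_{2g-k}.\tag{3}$$
We also use basic sheaf theory [KS, Chapters II–III]. In particular, compactly supported cohomology commutes with direct sums, and $H^q_c(S,\mathcal F)=0$ for $q>2\dim S$ and every sheaf $\mathcal F$ on a variety $S$.

## 2. Preliminaries

### Perverse truncation

**Lemma 1.** *Let $Z\to B$ be a fibration and $b\in B$. The stalk cohomology of $P_kK_Z$ at $b$ is a subspace $P_kH^*(Z_b)$ of $H^*(Z_b)$, concentrated in degrees $\le 2k$. A morphism $K_Z\to K_Z[t]$ defined near $b$ maps $P_kH^*(Z_b)$ into $P_{k+t}H^*(Z_b)$.*

*Proof.* By (3), $P_kK_Z$ is a direct summand of $K_Z$. By proper base change, $K_Z$ has cohomology sheaves in degrees $\le2g$. The same holds for its summand $\mathcal P_{2g-k}[-d-2g+k]$. Shifting by $2g-2k$ and using (3), we find that $\mathcal P_k[-d-k]$ lies in degrees $\le 2k$. This proves the first assertion. For the second, apply ${}^p\tau_{\le d+k}$ to the morphism. ∎

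The next lemma is the usual construction of perverse truncation [BBD, §1.4], carried out on complexes.

**Lemma 2.** *Fix an algebraic Whitney stratification of $B$ and an integer $m$. On bounded below complexes of sheaves on open subsets of $B$, with chain maps as morphisms, there is an additive functor $\mathsf T$ with a natural chain map $\mathsf TC\to C$. Both commute with restriction to open subsets. If $C$ has bounded cohomology that is constructible for the stratification, this map represents ${}^p\tau_{\le m}C\to C$.*

*Proof.* Let $B_t$ be the union of the strata of dimension $\le t$, and let $\underline\Gamma_{B_t}$ denote the subsheaf of sections supported on $B_t$. Let $C\to\widetilde C$ be Godement's flabby resolution, and put
$$\Pi_tC=\widetilde C\,/\,\tau_{\le m-t}\underline\Gamma_{B_t}\widetilde C,\qquad \Pi=\Pi_0\Pi_1\cdots\Pi_{\dim B},\qquad \mathsf TC=\operatorname{Cone}(C\to\Pi C)[-1].$$
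These functors are additive and commute with restriction.

Let $C$ be constructible. The subcomplex divided out in $\Pi_t$ is supported on $B_t$ and lies in degrees $\le m-t$, so it belongs to ${}^pD^{\le m}$. Hence $\mathsf TC\in{}^pD^{\le m}$.

Moreover $R\underline\Gamma_{B_t}\Pi_tC\simeq\tau_{>m-t}R\underline\Gamma_{B_t}C$. Thus $\Pi_tC$ satisfies the cosupport condition for ${}^pD^{>m}$ along the strata of dimension $t$. Applying $\Pi_{t'}$ with $t'<t$ changes nothing outside $B_{t'}$, up to quasi-isomorphism. Hence $\Pi C\in{}^pD^{>m}$. ∎

### Circle actions

Let $\lambda$ be the singular 1-simplex that goes once around $S^1=\mathbb R/\mathbb Z$. A circle action $\mu:S^1\times V\to V$ defines an operator $\iota$ of degree $-1$ on the singular cochains of $V$:
$$(\iota\alpha)(\gamma)=\alpha\bigl(\mu_*(\lambda\times\gamma)\bigr).$$
Here $\times$ is the shuffle product of chains, a natural chain map that is strictly associative and graded commutative [EM, §5].

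The operator $\iota$ commutes with equivariant pullback. It anticommutes with the differential because $\lambda$ is a cycle. Exchanging the factors of $S^1\times S^1$ sends the chain $\lambda\times\lambda$ to its negative. So the operators of two commuting actions satisfy
$$\iota\iota'+\iota'\iota=0,\qquad\text{and in particular}\qquad\iota^2=0,\tag{4}$$
already on cochains.

In cohomology, $\mu^*\alpha=1\times\alpha+\lambda^\vee\times\iota\alpha$, where $\lambda^\vee\in H^1(S^1)$ is dual to $\lambda$. Since $\mu^*$ is a ring homomorphism, $\iota$ is an odd derivation of $H^*(V)$.

For a connected commutative algebraic group $G$, we identify $\ker(\exp_G)$ with $H_1(G,\mathbb Z)$. An element $\xi$ of this lattice gives a circle $t\mapsto\exp(t\xi)$ in $G$, and hence an operator $\iota_\xi$ for every $G$-space.

**Lemma 3.** *Let $G$ act with affine stabilizers on a projective variety $V$. Suppose that $\xi_1,\dots,\xi_e\in H_1(G,\mathbb Z)$ have linearly independent images in $H_1(\operatorname{Ab}(G))$. Then there are $\theta_1,\dots,\theta_e\in H^1(V)$ with $\iota_{\xi_i}(\theta_j)=\delta_{ij}$ in $H^0(V)$.*

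*Proof.* We may assume that $V$ is connected and nonempty. Put $A=\operatorname{Ab}(G)$. By Chevalley's theorem, the kernel of $G\to A$ is connected and affine. By Borel's fixed point theorem, this kernel fixes a point $x\in V$.

The orbit map of $x$ therefore factors through a morphism $o:A\to V$. The stabilizer of $x$ is affine, so its image in $A$ is finite. Thus $o$ is finite. If $\eta\in H^2(V)$ is an ample class, then $o^*\eta$ is ample, so it is a nondegenerate alternating form on $H_1(A)$.

For $\xi,\zeta\in H_1(G,\mathbb Z)$, evaluating the constant $\iota_\xi\iota_\zeta\eta\in H^0(V)$ at $x$ gives $(o^*\eta)(\bar\zeta,\bar\xi)$, where bars denote images in $H_1(A)$. The map $H_1(G)\to H_1(A)$ is surjective. So suitable rational combinations of the classes $\iota_\zeta\eta$ serve as the $\theta_j$. ∎

## 3. A vanishing statement

Let $h:Z\to B$ be a fibration of type $(d,g)$, and let $\Gamma\subset Z$ be a closed subvariety of dimension $n$. Suppose we are given open sets $U_i\subset B$, for $i\in I$, and a fibrewise circle action on each $h^{-1}(U_i)$. Assume that these actions preserve $\Gamma$ and commute on overlaps. Write $\iota_i$ for their operators.

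Say that $b\in B$ *has rank $\ge e$* if there are $e$ actions defined near $b$, with operators $\iota_1,\dots,\iota_e$, and classes $\theta_1,\dots,\theta_e\in H^1(Z_b)$ such that $\iota_i(\theta_j)=\delta_{ij}$.

**Proposition 4.** *Let $l\in\mathbb Z$, and let $\varnothing=W_{-1}\subset W_0\subset\dots\subset W_s=W$ be closed subvarieties of $B$ with $h(\Gamma)\subset W$. Suppose that, for $0\le c\le s$, every point of $W_c\setminus W_{c-1}$ has rank $\ge2c$, and*
$$\dim W_c<c+n-l.$$
*Then restriction to $\Gamma$ gives the zero map*
$$H_c^{2n}(W,P_lK_Z|_W)\longrightarrow H_c^{2n}(\Gamma).$$

The idea is to divide out the operators $\iota_i$ by means of a Koszul complex. This loses nothing in the top degree of $\Gamma$. At a point of rank $\ge2c$, it improves the bound of Lemma 1 from $2l$ to $2l-2c$, which compensates for the dimension of $W_c$.

*Proof.* **Step 1: the complexes.** Let $C_Z$ and $C_\Gamma$ be the complexes of sheaves on $B$ obtained by sheafifying the singular cochains of $h^{-1}(U)$ and $\Gamma\cap h^{-1}(U)$. They represent $K_Z$ and $Rh_*\mathbb Q_\Gamma$.

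Take $\mathsf T$ from Lemma 2, with $m=d+l$ and a stratification adapted to $K_Z$. For $p\ge0$ put
$$M_p=\mathsf T(C_Z[p])\simeq(P_{l+p}K_Z)[p],\qquad M'_p=C_\Gamma[p].$$
Over $U_i$, the operator $\iota_i$ is a chain map $C_Z[p]\to C_Z[p-1]$, and likewise for $C_\Gamma$. It therefore gives chain maps $M_p\to M_{p-1}$ and $M'_p\to M'_{p-1}$ over $U_i$. These satisfy (4) because $\mathsf T$ is additive. They commute with the natural maps $M_p\to C_Z[p]\to M'_p$.

Introduce commuting variables $y_i$, $i\in I$. For a monomial $y^\nu$, let $|\nu|=\sum\nu_i$, and let $U_\nu$ be the intersection of the $U_i$ with $\nu_i>0$. The empty intersection is $B$. Write $\mathcal F_U$ for the extension by zero of $\mathcal F|_U$. Fix $L\ge\max(0,g+s-l)$ and define
$$\widehat M=\bigoplus_{|\nu|\le L}(M_{|\nu|})_{U_\nu}\bigl[|\nu|\bigr]\,y^\nu,\qquad D=D_0+\sum_i\iota_i\,y_i^{-1}.$$
Here $D_0$ is the differential of the shifted summands. The operator $y_i^{-1}$ kills the summand $y^\nu$ if $\nu_i=0$. Otherwise it lowers $\nu_i$ by one and uses the inclusion $\mathcal F_U\subset\mathcal F_{U'}$ for $U\subset U'$.

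Each $\iota_i$ anticommutes with $D_0$, so (4) gives $D^2=0$. The cutoff $L$ only serves to keep the complex bounded below.

Define $\widehat M'$ from the $M'_p$ in the same way. The summands with $\nu=0$ are subcomplexes, and we obtain a commutative square
$$\begin{array}{ccc}
H_c^{2n}(W,P_lK_Z)&\longrightarrow&H_c^{2n}(\Gamma)\\
\downarrow&&\downarrow\\
H_c^{2n}(W,\widehat M)&\longrightarrow&H_c^{2n}(W,\widehat M').
\end{array}$$
We show that the right arrow is injective and that the lower left group is zero.

**Step 2: injectivity.** Filter $\widehat M'/M'_0$ by $|\nu|$. The graded pieces are direct sums of complexes $(C_\Gamma)_{U_\nu}[2|\nu|]$ with $|\nu|\ge1$. Applying $H_c^{2n-1}(W,-)$ to such a complex gives
$$H_c^{2n-1+2|\nu|}\bigl(\Gamma\cap h^{-1}(U_\nu)\bigr),$$
which vanishes because $\dim\Gamma=n$. Hence $H_c^{2n-1}(W,\widehat M'/M'_0)=0$, and the right arrow is injective.

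**Step 3: the stalks.** We claim that for $b\in W_c\setminus W_{c-1}$ the stalk $\widehat M_b$ has cohomology only in degrees $\le2l-2c$.

We may assume that $Z_b\neq\varnothing$. Put $e=2c$, and choose $\iota_1,\dots,\iota_e$ and $\theta_1,\dots,\theta_e$ as in the definition of rank. Only the variables $y_i$ with $b\in U_i$ occur in $\widehat M_b$. Give $y_1,\dots,y_e$ weight 1 and the remaining variables weight 2. The finite filtration by weight gives a spectral sequence with
$$E_1=\bigoplus_{|\nu|\le L}P_{l+|\nu|}H^*(Z_b)\,y^\nu,\qquad D_1=\sum_{i=1}^e\iota_i\,y_i^{-1},$$
in which every $y_i$ has cohomological degree $-2$.

It suffices to bound the degrees in $E_2$. The terms with $|\nu|=L$ have degree at most $2g-2L\le 2l-2c$. The terms of $E_2$ with $|\nu|<L$ do not depend on the cutoff, so we compute them without it.

Put $R=\bigoplus_kP_kH^*(Z_b)$, an external direct sum. Each $\theta_j$ extends over a neighbourhood of $b$, where cup product with it is a morphism $K_Z\to K_Z[1]$. By Lemma 1, $\theta_j$ acts on $R$ and raises $k$ by one, while $\iota_i$ lowers $k$ by one. Since $\iota_i$ is an odd derivation, these operators satisfy
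$$\iota_i\theta_j+\theta_j\iota_i=\delta_{ij}\qquad(1\le i,j\le e).$$
It follows that $R=\ker\iota_1\oplus\theta_1\ker\iota_1$, with $\theta_1$ injective on $\ker\iota_1$. The operators with indices $2,\dots,e$ preserve $\ker\iota_1$. By induction,
$$R=\textstyle\bigwedge(\theta_1,\dots,\theta_e)\otimes N,\qquad N=\bigcap_{i=1}^e\ker\iota_i,\qquad \iota_i=\partial/\partial\theta_i .$$

So $(R[y],D_1)$ is the tensor product of the $e$ complexes $\bigwedge(\theta_i)[y_i]$ with a complex whose differential is zero, namely the polynomials over $N$ in the remaining variables. The differential of $\bigwedge(\theta_i)[y_i]$ sends $\theta_iy_i^t$ to $y_i^{t-1}$ for $t\ge1$. Its cohomology is therefore spanned by $\theta_i$.

Without the cutoff, $E_1$ is the direct summand of $R[y]$ on which $k=l+|\nu|$. Its cohomology is thus spanned by classes
$$\theta_1\cdots\theta_e\,x\,y^\nu\qquad\text{with }x\in P_{l+|\nu|-e}H^*(Z_b).$$
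By Lemma 1, such a class has degree at most
$$e+2(l+|\nu|-e)-2|\nu|=2l-e=2l-2c.$$
This proves the claim.

**Step 4: conclusion.** By Step 3, $H_c^*(W_c\setminus W_{c-1},\widehat M)$ lies in degrees at most
$$2l-2c+2\dim W_c<2n.$$
The long exact sequences for the closed subsets $W_{c-1}\subset W_c$ now give $H_c^{2n}(W,\widehat M)=0$. ∎

## 4. Proof of the theorem

Put $Z=X\times Y$ and $B=B_X\times B_Y$. Then $Z\to B$ is a fibration of type $(d_X+d_Y,g_X+g_Y)$. Let $\Gamma\cong X$ be the graph of $F$, and let $W\cong B_X$ be the graph of $a$. Put
$$n=d_X+g_X,\qquad l=2g_X-1-\kappa.$$

**Reduction to an integral over the graph.** Since $X$ is rationally smooth, its dualizing complex is $\mathbb Q_X[2n]$. Verdier duality gives $K_X\cong(\mathbb DK_X)[-2n]$. For $\mathcal F\in D^b_c(B_X)$, this is the identification
$$\operatorname{Hom}(\mathcal F,K_X)\cong H_c^{2n}(B_X,K_X\otimes\mathcal F)^\vee,\qquad \varphi\longmapsto\int_X\circ\;\mathrm{cup}\circ(1\otimes\varphi).$$
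Duality exchanges the two halves of the perverse t-structure. So it identifies $K_X\to{}^p\tau_{>d_X+k+\kappa}K_X$ with the dual of $P_jK_X\to K_X$, where
$$j=2g_X-1-k-\kappa=l-k.$$
Hence $\varphi$ factors through $P_{k+\kappa}K_X$ if and only if its functional vanishes on $H_c^{2n}(B_X,P_jK_X\otimes\mathcal F)$.

Take $\mathcal F=a^*P_kK_Y$, with $\varphi$ induced by $\beta$. Then
$$P_jK_X\otimes\mathcal F=(P_jK_X\boxtimes P_kK_Y)|_W .$$
The external product lies in ${}^pD^{\le d_X+d_Y+l}$, so its map to $K_X\boxtimes K_Y=K_Z$ factors through $P_lK_Z$. Under the Künneth isomorphism, $\mathrm{cup}\circ(1\otimes\beta):K_Z|_W\to K_X$ is restriction to $\Gamma$. It therefore suffices to show that
$$H_c^{2n}(W,P_lK_Z|_W)\to H_c^{2n}(\Gamma)$$
is zero. We check the hypotheses of Proposition 4.

**The circle actions.** For a group $G$ over a smooth base, the fibrewise exponential map $\operatorname{Lie}G\to G$ is a local biholomorphism. So the preimage $\Lambda_G$ of the unit section maps to the base by a local homeomorphism. In other words, $\Lambda_G$ is a sheaf, with stalks $H_1(G_b,\mathbb Z)$. A local section $\xi$ defines a circle action $t\mapsto\exp(t\xi)$ on any $G$-space over its domain.

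Take the family of all circle actions on $Z$ that come from local sections of $\Lambda_{G_X\times G_Y}$ and preserve $\Gamma$. They commute because $G_X\times G_Y$ is commutative.

Let $b\in B_X$ and $\xi\in H_1(Q_b,\mathbb Z)$. Extend $\xi$ to a section of $\Lambda_Q$ near $b$. Extend $v(\xi(b))$ to a section $\zeta$ of $\Lambda_{G_Y}$ near $a(b)$. The sections $v\xi$ and $\zeta\circ a$ of $a^*\Lambda_{G_Y}$ agree at $b$, and hence near $b$. By (1), the circle action of $(u\xi,\zeta)$ preserves $\Gamma$ over a neighbourhood of $(b,a(b))$. So it belongs to our family.

**The rank condition.** The map $H_1(Q_b)\to H_1(\operatorname{Ab}(G_{X,b}))$ has rank $2r(b)$. Choose $2r(b)$ integral classes $\xi_i$ with independent images. Apply Lemma 3 to the classes $u\xi_i$ and the action of $G_{X,b}$ on $X_b$. Pull the resulting classes $\theta_j$ back to $X_b\times Y_{a(b)}$. This shows that the point $(b,a(b))$ has rank $\ge2r(b)$.

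Let $W_c\subset W\cong B_X$ be the Zariski closure of $\{r\le c\}$. Then $W_c=W$ for large $c$, and points of $W_c\setminus W_{c-1}$ have rank $\ge2c$. By (2),
$$\dim W_c\le c+d_X-g_X+\kappa=c+n-l-1.$$
Proposition 4 applies, and the theorem follows. ∎

## 5. Multiplicativity

**Corollary.** *Let $X\to B$ be a fibration of type $(d,g)$, and let $\kappa\ge0$ be an integer. Suppose that a group $G$ over $B$ acts on $X$ with affine stabilizers, and that*
$$\operatorname{codim}\{b:\dim\operatorname{Ab}(G_b)\le c\}\ge g-c-\kappa\qquad(c\ge0).$$
*Then cup product $P_iK_X\otimes P_jK_X\to K_X$ factors through $P_{i+j+\kappa}K_X$.*

*Proof.* As in [WWY], apply the theorem to the diagonals $F:X\to X\times X$ and $a:B\to B\times B$, with $Q=G$. Cup product is the composite
$$a^*(P_iK_X\boxtimes P_jK_X)\to a^*P_{i+j}K_{X\times X}\to K_X,$$
and the second map factors through $P_{i+j+\kappa}K_X$. ∎

When $\kappa=0$ and $G$ has relative dimension $g$, the inequality is Ngô's $\delta$-regularity. The case $g=d$ gives the multiplicativity statements [WWY, Theorems 1.3 and 4.4, Corollary 4.6].

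## References

[AF] G. Ancona, D. Frăţilă, *Ngô support theorem and polarizability of quasi-projective commutative group schemes*, Épijournal Géom. Algébrique 8 (2024).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[CG] J. Cheeger, M. Gromov, *Collapsing Riemannian manifolds while keeping their curvature bounded. I*, J. Differential Geom. 23 (1986).

[dCKS] M. A. de Cataldo, Y.-J. Kim, C. Schnell, *Meromorphic group actions and the support theorem for Lagrangian fibrations*, arXiv:2607.12312.

[dCM] M. A. de Cataldo, L. Migliorini, *The decomposition theorem, perverse sheaves and the topology of algebraic maps*, Bull. Amer. Math. Soc. 46 (2009).

[EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$. I*, Ann. of Math. 58 (1953).

[F] M. Franz, *Koszul duality and equivariant cohomology for tori*, arXiv:math/0301083.

[GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. 131 (1998).

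[HMMS] T. Hausel, A. Mellit, A. Minets, O. Schiffmann, *$P=W$ via $\mathcal H_2$*, arXiv:2209.05429.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[MD] *Multiplicative decomposition theorem via deformation quantizations*, arXiv:2612.10076.

[MS] D. Maulik, J. Shen, *The $P=W$ conjecture for $\mathrm{GL}_n$*, Ann. of Math. 200 (2024).

[MSY] D. Maulik, J. Shen, Q. Yin, *Perverse filtrations and Fourier transforms*, arXiv:2308.13160.

[N] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010).

[SL] *Multiplicativity of the perverse filtration in the $\mathrm{SL}_n$ case*, arXiv:2610.03096.

[WWY] B. Wang, S. Wang, C. Yu, *Compatibility of perverse truncation of Ngô fibrations*, arXiv:2610.39945.
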